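\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\zs}{\zeta_{\star}}
\newcommand{\Per}{\textnormal{Per}}
\newcommand{\Len}{\textnormal{Length}}
\newcommand{\fd}{\textnormal{fd}}
\title{Infinite-time filamentation near monotone zonal vortex caps}
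\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We consider vortex caps for the Euler equations on a rotating sphere. Marin and Roulley showed that, near a monotone zonal cap, an interface with a bump lengthens linearly during a finite time. We obtain linear growth for all times. It occurs whenever the ratio of the energy deficit to the angular momentum deficit of a small perturbation lies below the speed of the slowest admissible linear wave. Near every monotone zonal cap, and for every rotation speed, this applies to smooth symmetric bumps of arbitrarily small height. For caps covering at most one sixth of the sphere, it applies to an open set of data with one interface and no symmetry. The proof bounds the length of an interface from below by the average twist of the braids traced by fluid particles.
\end{abstract}
\tableofcontents

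\section{Introduction}
This introduction first fixes the equations and reviews what is known about long vorticity interfaces. It then describes vortex caps and two conserved quantities attached to them. It ends with our statements and an outline of their proofs.

\subsection{The model and related literature}
A point $\bx=(x_1,x_2,x_3)$ of the unit sphere $\Sp$ has co-latitude $\theta$, longitude $\varphi$ and \textit{height} $z\triangleq x_3=\cos\theta$. The area element is $d\sigma=dz\,d\varphi$. For $f$ with zero mean, let $G[f]$ be the zero-mean solution of $\Delta G[f]=f$. On a sphere rotating at speed $\gamma\in\mathbb{R}$, the absolute vorticity $\zeta$ of an ideal fluid obeys
\begin{equation}\label{euler}
\partial_t\zeta+u\cdot\nabla\zeta=0,\qquad u=\nabla^{\perp}G[\zeta+2\gamma x_3],\qquad\nabla^{\perp}\psi\triangleq-\frac{\partial_\varphi\psi}{\sin\theta}\,\mathbf{e}_\theta+\partial_\theta\psi\,\mathbf{e}_\varphi.
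\end{equation}
We use the following classical facts from Yudovich's theory \cite{Y63}. A bounded datum $\zeta_0$ with zero mean generates a unique global solution. Its velocity is continuous, and log-Lipschitz in space with a constant controlled by $\|\zeta_0\|_{L^\infty}$ and $\gamma$. The flow maps $\phi(t,\cdot)$ are area-preserving homeomorphisms which transport $\zeta$. For $\gamma=0$ the equation commutes with all rotations, and it conserves the energy and the angular momentum
$$E[\zeta]\triangleq-\frac12\int_{\Sp}\zeta\,G[\zeta]\,d\sigma,\qquad\bL[\zeta]=(L_1,L_2,L_3)[\zeta]\triangleq\int_{\Sp}\bx\,\zeta\,d\sigma.$$
Since $G[x_3]=-x_3/2$, we have $u=\nabla^\perp G[\zeta]+\gamma\partial_\varphi$. The flow for a general $\gamma$ is therefore the flow for $\gamma=0$ followed by a rotation of angle $\gamma t$. This changes neither lengths, nor $E$, nor $|\bL|$. \textit{All proofs are accordingly written for $\gamma=0$.}

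Monotone zonal flows are stable in $L^1$, by a theorem of Caprino and Marchioro \cite{CM88}. Such stability leaves the length of a vorticity interface free. The length is constant for the rigidly rotating caps of Garc\'ia, Hassainia and Roulley \cite{GHR25}, whereas the computations of \cite{CDG24} show small waves steepening towards filaments. Marin and Roulley \cite[Thm. 1.1]{MR25} proved the following. Suppose that an interface $\Gamma(0)$ meets both an interface of a monotone zonal cap $\zs$ and a second, nearby parallel. Then
$$\sup_{0\leqslant t\leqslant T}\Len\big(\Gamma(t)\big)\geqslant\kappa(T-T_0),\qquad\textnormal{provided that}\quad\|\zeta_0-\zs\|_{L^1}<\overline{\delta}(T).$$
They assume a bound on $\|\zeta_0\|_{L^\infty}$, and that the sign of $\gamma$ matches the direction of monotonicity. Since $\overline\delta(T)\to0$ as $T\to\infty$, the result does not produce a solution with unbounded perimeter. A planar result of the same type is due to Choi and Jeong \cite{CJ21}.

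Growth for all times is known in other geometries. Choi, Jeong and Lim \cite{CJL22} obtained it in a half cylinder. Drivas, Elgindi and Jeong \cite{DEJ24} introduced the stability of twisting, and deduced linear growth for planar patches with several components. The closest work is that of Brownfield \cite{B25}, who treats a simply connected planar patch with threefold symmetry and very long arms. Its angular momentum is large while its energy is almost maximal, so part of it stays far from the origin forever. We borrow from him the idea of playing these two invariants against each other. His argument does not carry over to the sphere: arms cannot be long, the zonal angular velocity is not monotone, and without symmetry there is no fixed point around which to count turns. On the sphere, the growth of vorticity gradients is studied in \cite{CFQ26}, but we know of no infinite-time result for interfaces.

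\subsection{Vortex caps and their invariants}
\begin{defin}[Vortex cap, after \cite{GHR25}]
Let $N\geqslant2$, and let $\Gamma_1,\dots,\Gamma_{N-1}$ be disjoint rectifiable Jordan curves bounding open discs $U_1\subset\dots\subset U_{N-1}$ of $\Sp$. Set $U_0\triangleq\varnothing$, $U_N\triangleq\Sp$ and $A_k\triangleq U_k\setminus\overline{U_{k-1}}$. A vortex cap with interfaces $\Gamma_k$ and layers $A_k$ is a function $\zeta_0=\sum_{k=1}^N\omega_k\mathbf{1}_{A_k}$ with zero mean and $\omega_k\neq\omega_{k+1}$. We write $\Gamma_k(t)$, $U_k(t)$, $A_k(t)$ for the images under $\phi(t,\cdot)$, and
$$\Per(t)\triangleq\sum_{k=1}^{N-1}\Len\big(\Gamma_k(t)\big)\in(0,\infty].$$
\end{defin}
Throughout the paper, we fix co-latitudes $0=\theta_0<\theta_1<\dots<\theta_N=\pi$ and a \textit{monotone zonal cap}
$$\zs=\sum_{k=1}^N\omega_k\mathbf{1}_{A_k^\star},\qquad A_k^\star\triangleq\{c_k<z<c_{k-1}\},\qquad c_k\triangleq\cos\theta_k,\qquad j_k\triangleq\omega_k-\omega_{k+1}>0.$$
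The opposite monotonicity reduces to this one by turning the sphere upside down. For $\gamma=0$, the angular velocity of $\zs$ is (see Lemma \ref{lem zonal})
\begin{equation}\label{Omega}
\Omega(z)\triangleq\sum_{k=1}^{N-1}\frac{j_k}{2}\min\left(\frac{1+c_k}{1+z},\frac{1-c_k}{1-z}\right).
\end{equation}
For $m\geqslant1$, let $\cC_m$ be the set of vortex caps which have the same values $\omega_1,\dots,\omega_N$ as $\zs$, satisfy $\sigma(A_k)=\sigma(A_k^\star)$, and are invariant under the rotation of angle $2\pi/m$ about the polar axis. Thus $\cC_1$ involves no symmetry. To $\zeta_0\in\cC_m$ we attach the two conserved \textit{deficits}
$$\cI\triangleq|\bL[\zs]|-|\bL[\zeta_0]|,\qquad\cE\triangleq E[\zs]-E[\zeta_0].$$
They will be compared with the spectra of symmetric matrices of size $N-1$. Put
$$\mathtt{D}\triangleq\textnormal{diag}\big(\Omega(c_k)\big),\qquad(\mathtt{K}_n)_{kl}\triangleq\frac{\sqrt{j_kj_l}}{2n}\,e^{-n|s_k-s_l|},\qquad s_k\triangleq\log\tan\tfrac{\theta_k}{2},\qquad\mathbf{v}\triangleq\big(\sqrt{j_k}\sin\theta_k\big)_k.$$
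For $m\geqslant2$, let $\lambda_m$ be the smallest eigenvalue of $\mathtt{D}-\mathtt{K}_m$. Let $\lambda_1$ be the largest $\lambda\leqslant\lambda_2$ such that $\langle(\mathtt{D}-\mathtt{K}_1)v,v\rangle\geqslant\lambda|v|^2$ for all $v\perp\mathbf{v}$. For a single interface ($N=2$), this gives
\begin{equation}\label{lambda2}
\lambda_1=\frac{j_1}{4},\qquad\lambda_m=j_1\frac{m-1}{2m}\quad(m\geqslant2).
\end{equation}

\subsection{Main results and strategy of proof}
Our main result is a criterion for linear growth in which no parameter depends on time.
\begin{theo}\label{thm main}\textbf{\textup{(Filamentation for all times)}}\\
Let $m\geqslant1$ and $\lambda<\lambda_m$. There exist $\delta,\kappa>0$, depending only on $\zs$, $m$ and $\lambda$, with the following property. For every $\gamma\in\mathbb{R}$ and every $\zeta_0\in\cC_m$ such that
\begin{equation}\label{hyp}
\|\zeta_0-\zs\|_{L^1}<\delta\qquad\textnormal{and}\qquad\cE<\lambda\,\cI,
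\end{equation}
one has $\cI>0$ and
$$\forall t\geqslant0,\qquad\Per(t)\geqslant\kappa\,\cI\,t-\Per(0)-1.$$
\end{theo}
Thin latitudinal bumps satisfy \eqref{hyp}. Take a nonzero profile $\chi\in C_c^\infty\big((-1,1);[0,1]\big)$, an index $1\leqslant k\leqslant N-1$ and a height $\mu\neq0$ with $c_k+\mu\in(c_{k+1},c_{k-1})$. For small $\varepsilon>0$, let $\zeta_0^\varepsilon\in\cC_m$ be obtained from $\zs$ by replacing its $k$-th interface with the smooth graph
$$z=c_k+h_\varepsilon(\varphi),\qquad h_\varepsilon(\varphi)\triangleq\mu\sum_{l\in\mathbb{Z}}\chi\Big(\frac{\varphi-2\pi l/m}{\varepsilon}\Big)-\frac{\mu m\varepsilon}{2\pi}\int_{\mathbb{R}}\chi.$$
We say that $(k,\mu,\chi,m)$ is \textit{filamenting} if, for every small enough $\varepsilon>0$, all the caps in some $L^1$-neighborhood of $\zeta_0^\varepsilon$ in $\cC_m$ satisfy $\liminf_{t\to\infty}\Per(t)/t>0$ for every $\gamma$.
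\begin{theo}\label{thm bumps}\textbf{\textup{(Thin bumps)}}
\begin{enumerate}[label=(\roman*)]
\item For every monotone zonal cap, there are an index $k$ and a sign such that the following holds. For every small $\mu$ of that sign and every $\chi$, the choice $(k,\mu,\chi,m)$ is filamenting for all large $m$.
\item Let $N=2$. There exist $\mu$ and $\chi$ such that $(1,\mu,\chi,m)$ is filamenting for all $m\geqslant5$. If $|\cos\theta_1|\geqslant\frac23$, this holds for all $m\geqslant1$.
\end{enumerate}
\end{theo}
If additional layers are allowed, as they are in \cite{MR25}, symmetry can be dropped near every monotone zonal cap.
\begin{theo}\label{thm cut}\textbf{\textup{(Interfaces cutting the polar layer)}}\\
Let $\mu>0$ and $\mathtt{M}\geqslant1$. There exist $\delta,\kappa>0$, depending only on $\zs$, $\mu$ and $\mathtt{M}$, with the following property. Let $\zeta_0$ be any vortex cap with $\|\zeta_0-\zs\|_{L^1}<\delta$ and $\|\zeta_0\|_{L^\infty}\leqslant\mathtt{M}$. Let $\Gamma$ be an interface of $\zeta_0$, each side of which meets both $A_1^\star$ and $\Sp\setminus A_1^\star$ in area at least $\mu$. Then, for every $\gamma\in\mathbb{R}$,
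$$\forall t\geqslant0,\qquad\Len\big(\Gamma(t)\big)\geqslant\kappa\,t-\Len(\Gamma)-1.$$
For $\mu$ small and $\mathtt{M}$ large, such caps exist arbitrarily close to $\zs$, with smooth interfaces.
\end{theo}
\begin{remark}
Some comments on these statements are in order.
\begin{enumerate}
\item In contrast with \cite{MR25}, the smallness threshold is independent of time, a single solution grows forever, and the sign of $\gamma$ is arbitrary. In exchange, the hypothesis on the bump involves its energy or its area. We do not know whether the pointwise hypothesis of \cite{MR25} alone forces unbounded growth.
\item With $m=1$, Theorem \ref{thm bumps}-(ii) gives a set of filamenting data which is open in $\cC_1$, accumulates at $\zs$, and contains caps with one localized bump. To our knowledge, infinite-time growth for a patch bounded by one smooth curve was not known without either a symmetry or a wall.
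\item The eigenvalues of $\mathtt{D}-\mathtt{K}_n$ are the angular speeds of the linear interfacial waves with wavenumber $n$, and $\mathbf{v}$ corresponds to a tilt of the axis. Along a small wave, $\cE/\cI$ is close to the wave speed. For $N=2$ and $m\geqslant2$, the rotating caps of \cite{GHR25} bifurcate at the speed \eqref{lambda2}, up to the choice of frame and orientation. We therefore do not expect the threshold $\lambda_m$ to be improvable.
\item For $N\geqslant3$, Theorem \ref{thm main} does not say which interface is long.
\end{enumerate}
\end{remark}

Here is how the proof of Theorem \ref{thm main} goes. Let $\cM_\rho(t)$ be the area of fluid lying on the wrong side of a parallel $\{z=c_k\}$ by more than $\rho$ in height. A perturbation concentrated near these parallels has $\cE\geqslant(\lambda_m-o(1))\cI$. Under \eqref{hyp}, Proposition \ref{prop energy} thus gives $\rho>0$ such that
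$$\forall t\geqslant0,\qquad\cM_\rho(t)\gtrsim\cI.$$
The particles which make up this area may be continually replaced, so we cannot follow two marked points as in \cite{MR25}. Instead, we pick two particles on one side of an interface and several on the other, and we measure the twist of the braid which they trace. On average, this twist is bounded by the initial and final lengths of the interface. On the other hand, it grows at a rate given by the shear $\Omega'$, up to a bounded error each time the heights of the particles change order. The shear changes sign, but a linear combination over different numbers of particles removes the cancellations. This leads to Proposition \ref{prop stretch},
$$\int_0^T\cM_\rho(t)\,dt\lesssim1+\Per(0)+\Per(T)+\cI^{\frac{37}{36}}\,T,$$
which needs neither symmetry nor an energy condition. The delicate point is that the error rate must be $o(\cI)$, although the velocity perturbation is only known to be $O(\cI^{1/4})$.

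Averaging braid invariants over particles is the construction of Gambaudo and Ghys \cite{GG04}. Bounding braids by the variation of relative angles goes back to Gambaudo and Lagrange \cite{GL00}. Brandenbursky and Shelukhin \cite{BS17,BS25} used these tools to study the $L^p$ geometry of area-preserving maps and of spaces of loops. We do not use the twisting estimates of \cite{DEJ24}.\\

\noindent\textbf{Plan of the paper:} Section \ref{sec prelim} draws the consequences of the conservation laws. Section \ref{sec proof} constructs the twist and proves the three theorems.

\section{Preliminary properties}\label{sec prelim}
This section contains the Eulerian part of the argument. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $\zs$.

\subsection{Analysis of the zonal cap}
\begin{lem}\label{lem zonal}
\begin{enumerate}[label=(\roman*)]
\item We have $\partial_zG[\zs]=-\Omega$, so that $u_\star\triangleq\nabla^\perp G[\zs]=\Omega(z)\partial_\varphi$.
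\item The function $\Omega$ is Lipschitz. On each $[c_k,c_{k-1}]$ it is smooth, with $\Omega''>0$. Moreover $\Omega'<0$ on $[c_1,1]$, $\Omega'>0$ on $[-1,c_{N-1}]$, and $\Omega'(c_k^-)>\Omega'(c_k^+)$ for $1\leqslant k\leqslant N-1$.
\item As quadratic forms, $0\leqslant\mathtt{K}_{n+1}\leqslant\mathtt{K}_n$. Also $\lambda_m\leqslant\min_{1\leqslant k\leqslant N-1}\Omega(c_k)$, and $\lambda_m$ tends to this minimum as $m\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ On zonal functions $\Delta=\partial_z(1-z^2)\partial_z$, hence $-(1-z^2)\partial_zG[\zs]=\int_z^1\zs$. Inserting $\zs=\sum_kj_k\big(\mathbf{1}_{\{z>c_k\}}-\frac{1-c_k}{2}\big)$ gives \eqref{Omega}.

$(ii)$ The $k$-th minimum in \eqref{Omega} equals $\frac{1+c_k}{1+z}$ for $z\geqslant c_k$ and $\frac{1-c_k}{1-z}$ for $z\leqslant c_k$. All the claims follow by differentiation.

$(iii)$ The first claim follows from $\frac{e^{-n|s|}}{2n}=\frac1{2\pi}\int_{\mathbb{R}}\frac{e^{is\tau}}{n^2+\tau^2}d\tau$. The others follow from $\mathtt{K}_m\geqslant0$ and $\mathtt{K}_m\to0$.
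\end{proof}

\subsection{Momentum and energy estimates}
We shall use the velocity bound of \cite[Lem. 2.3]{MR25}: for bounded $f$ with zero mean,
\begin{equation}\label{BS}
\|\nabla^\perp G[f]\|_{L^\infty}\lesssim\|f\|_{L^\infty}^{1/2}\|f\|_{L^1}^{1/2}.
\end{equation}
The next lemma is the spherical form of a well-known stability argument, see \cite{SV09,WP85}.
\begin{lem}\label{lem momentum}
Let $W\subset\Sp$ have the same area as $\{z>c\}$. Set $f\triangleq\mathbf{1}_W-\mathbf{1}_{\{z>c\}}$, $g(\varphi)\triangleq\int f\,dz$ and $\overline g(\varphi)\triangleq\int|f|\,dz$. Then
$$-\int_{\Sp}zf\,d\sigma=\int_{\Sp}|z-c|\,|f|\,d\sigma\geqslant\max\Big(\tfrac12\|g\|_{L^2}^2,\tfrac14\|\overline g\|_{L^2}^2\Big)\geqslant\tfrac1{8\pi}\|f\|_{L^1}^2.$$
\end{lem}
\begin{proof}
The function $f$ has zero mean and $(z-c)f\leqslant0$, which gives the equality. On a given meridian, let $p$ and $q$ be the $dz$-measures of $\{f=1\}$ and $\{f=-1\}$. These sets lie on opposite sides of $c$, so $\int|z-c||f|dz\geqslant\frac12(p^2+q^2)$. We conclude with $g=p-q$, $\overline g=p+q$ and the Cauchy-Schwarz inequality.
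\end{proof}
Call $\zeta_0\in\cC_m$ \textit{centered} if $\bL[\zeta_0]$ is a nonnegative multiple of $(0,0,1)$. Every cap can be centered by a rotation, without changing $\cI$, $\cE$ or $\Per(t)$. The class $\cC_m$ is preserved, because for $m\geqslant2$ the vector $\bL[\zeta_0]$ is already vertical. Define
$$f_k(t)\triangleq\mathbf{1}_{U_k(t)}-\mathbf{1}_{\{z>c_k\}},\qquad f\triangleq\zeta-\zs=\sum_{k}j_kf_k,\qquad\cM_\rho(t)\triangleq\sum_k\int_{\{|z-c_k|>\rho\}}|f_k(t)|\,d\sigma.$$
For a centered cap, the conservation of $\bL$ and Lemma \ref{lem momentum} give, at all times,
\begin{equation}\label{I}
\cI=\sum_k\cI_k(t),\qquad\cI_k(t)\triangleq j_k\int_{\Sp}|z-c_k|\,|f_k(t)|\,d\sigma.
\end{equation}
Using Lemma \ref{lem momentum} again, together with \eqref{BS}, we get
\begin{equation}\label{small}
\|f_k(t)\|_{L^1}\lesssim\cI^{\frac12},\qquad\cM_\rho(t)\lesssim\cI/\rho,\qquad\|u(t)-u_\star\|_{L^\infty}\lesssim\cI^{\frac14}.
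\end{equation}
Let $\|\cdot\|_{-1}$ be the norm dual to $\|\nabla\cdot\|_{L^2}$, so that $E[f]=\frac12\|f\|_{-1}^2$. We expand $E[\zs+f]$, and use Lemma \ref{lem zonal}-$(i)$ and $\int f_k\,d\sigma=0$. Whether or not the cap is centered, we obtain
\begin{equation}\label{E}
\cE=\sum_kj_k\int_{\Sp}|f_k|\,\Big|\int_{c_k}^z\Omega(y)\,dy\Big|\,d\sigma-\frac12\|f\|_{-1}^2.
\end{equation}
We now compare $f$ with a wave carried by the parallels, in the spirit of the second variation computed in \cite{WP85}.
\begin{prop}\label{prop energy}
Let $\zeta_0\in\cC_m$ be centered, with $\cI>0$ small enough. Then, for all $\rho>0$ and $t\geqslant0$,
$$\lambda_m\cI-\cE\lesssim\rho\,\cI+\cM_\rho(t)+\cI^{\frac{11}{10}}.$$
\end{prop}
\begin{proof}
Since $\Omega$ is Lipschitz, the sum in \eqref{E} equals $\sum_k\Omega(c_k)\cI_k+O(\rho\cI+\cM_\rho)$. By \eqref{I}, it suffices to prove
\begin{equation}\label{quad}
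\frac12\|f\|_{-1}^2\leqslant\sum_k\big(\Omega(c_k)-\lambda_m\big)\cI_k+O\big(\cI^{\frac{11}{10}}\big).
\end{equation}
$\blacktriangleright$ \textit{Projection onto the parallels.} Let $g_k,\overline g_k$ be associated with $f_k$ as in Lemma \ref{lem momentum}. Let $\nu$ be the sum of the measures $j_kg_k(\varphi)d\varphi$ carried by the parallels $\{z=c_k\}$. For a smooth $h$ with zero mean and $\|\nabla h\|_{L^2}=1$, we have
$$\langle f-\nu,h\rangle=\sum_kj_k\int_{\Sp}f_k\,\big(h(z,\varphi)-h(c_k,\varphi)\big)\,d\sigma.$$
Put $\eta\triangleq\cI^{1/5}$. Where $|z-c_k|\leqslant\eta$, the difference in the integrand is at most $\eta^{1/2}\|\partial_zh(\cdot,\varphi)\|_{L^2(c_k-\eta,c_k+\eta)}$. This region therefore contributes $O(\eta^{1/2}\|\overline g_k\|_{L^2})=O\big((\eta\cI)^{1/2}\big)$. The rest of $\{f_k\neq0\}$ has area $O(\cI/\eta)$. By the Sobolev and trace inequalities, $h$ and $h(c_k,\cdot)$ are bounded in $L^4$, so this part contributes $O\big((\cI/\eta)^{3/4}\big)$. Hence
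\begin{equation}\label{proj}
\|f-\nu\|_{-1}\lesssim\cI^{\frac35}.
\end{equation}
$\blacktriangleright$ \textit{Fourier analysis.} Write $\big(\sqrt{j_k}g_k\big)_k=\sum_nv_ne^{in\varphi}$. Then $v_0=0$ and $\sum_n|v_n|^2\lesssim\cI$. The coordinates $(s,\varphi)$, with $s=\log\tan\frac\theta2$, are conformal, and the Green function of $n^2-\partial_s^2$ is $e^{-|n||s|}/(2|n|)$. Consequently,
$$\|\nu\|_{-1}^2=2\pi\sum_{n\neq0}\langle\mathtt{K}_{|n|}v_n,v_n\rangle\lesssim\cI.$$
The symmetry is preserved by uniqueness, so $v_n=0$ unless $m$ divides $n$. For $|n|\geqslant\max(m,2)$, Lemma \ref{lem zonal}-$(iii)$ gives $\mathtt{K}_{|n|}\leqslant\mathtt{D}-\lambda_m$. When $m=1$, the modes $n=\pm1$ remain. Since the cap is centered, $f$ is orthogonal to $x_1$ and $x_2$, and \eqref{proj} yields $|\langle v_{\pm1},\mathbf{v}\rangle|\lesssim\cI^{3/5}$. By the definition of $\lambda_1$,
$$\langle\mathtt{K}_1v_{\pm1},v_{\pm1}\rangle\leqslant\langle(\mathtt{D}-\lambda_1)v_{\pm1},v_{\pm1}\rangle+O\big(\cI^{\frac35+\frac12}\big).$$
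In all cases, Parseval's identity gives
$$\|\nu\|_{-1}^2\leqslant\sum_k\big(\Omega(c_k)-\lambda_m\big)j_k\|g_k\|_{L^2}^2+O\big(\cI^{\frac{11}{10}}\big).$$
Here $\Omega(c_k)-\lambda_m\geqslant0$ and $j_k\|g_k\|_{L^2}^2\leqslant2\cI_k$. Moreover $\|f\|_{-1}^2=\|\nu\|_{-1}^2+O(\cI^{11/10})$ by \eqref{proj}. This proves \eqref{quad}.
\end{proof}

\section{Proof of the filamentation}\label{sec proof}
We first attach a twist to the motion of finitely many points, and estimate its average along the flow. We then turn that estimate into a lower bound for the perimeter, and finally test the criterion on thin bumps.

\subsection{The twist of finitely many particles}
\subsubsection{General discussion}
Let $n\geqslant2$. In this part, constants depend only on $n$. The only result on braids which we need is the existence of the fractional Dehn twist coefficient.
\begin{theo}[Malyutin \cite{M04}; see also \cite{F22}]
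On Artin's braid group $B_n$, there is a real function $\fd$ such that
$$|\fd(ab)-\fd(a)-\fd(b)|\leqslant1,\qquad\fd(a^k)=k\,\fd(a)\qquad(a,b\in B_n,\ k\in\mathbb{Z}),$$
which equals $1$ on the full twist and vanishes on the subgroup $B_{n-1}$.
\end{theo}
As is well known, the two displayed properties imply that $\fd$ is invariant under conjugation and additive on commuting elements. Our full twist is the counterclockwise rotation by $2\pi$.

Let $X_n\subset\mathbb{C}^n$ be the set of $n$-tuples of distinct points. Any two elements of $X_n$ are joined in $X_n$ by two straight segments, through a generic third element. Fix such a path from a base point to each element. Every path $\xi$ in $X_n$ then closes up into a braid, and we let $\cF(\xi)$ be $2\pi$ times the value of $\fd$ on that braid. The number $\cF(\xi)$ is invariant under homotopies with fixed ends, and additive under concatenation up to an error $2\pi$. On loops, it is invariant under free homotopy.
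\begin{lem}\label{lem F}
Let $\xi:[0,1]\to X_n$ be a path.
\begin{enumerate}[label=(\roman*)]
\item If each $\arg(\xi_i-\xi_l)$ has oscillation less than $\pi$, then $\cF(\xi)=O(1)$. In general,
$$|\cF(\xi)|\lesssim1+\sum_{i<l}\textnormal{Var}\arg(\xi_i-\xi_l),$$
where $\textnormal{Var}$ denotes the total variation.
\item If, for some $l$, one has $|\xi_l|>\max_{i\neq l}|\xi_i|$ along the path, then $\cF(\xi)=\big[\arg\xi_l\big]_0^1+O(1)$. For a loop, the error vanishes.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ A straight segment closes up into a loop made of five segments. After a small perturbation of the vertices, the real parts of two given points cross at most once on each segment. The braid is thus conjugate to a word of length at most $5\binom n2$, and $\cF$ is bounded on segments. If the oscillations are less than $\pi$, each $\xi_i-\xi_l$ stays in an open half-plane not containing $0$. The linear homotopy from $\xi$ to a segment then stays in $X_n$. The general bound follows by subdivision.

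$(ii)$ The map $(t,t')\mapsto\xi(t)\xi_l(t')/\xi_l(t)$ shows that $\xi$ is homotopic to $t\mapsto\xi(t)\xi_l(0)/\xi_l(t)$ followed by $t'\mapsto\xi(1)\xi_l(t')/\xi_l(1)$. Along the first path, the $l$-th point is fixed and the others stay in the open disc of radius $|\xi_l(0)|$. Closing it by two segments with the same property gives a braid conjugate into $B_{n-1}$, so this path contributes $O(1)$. The second path is homotopic to $k$ full twists, followed by a rotation of angle less than $2\pi$ and a dilation, where $2\pi k=[\arg\xi_l]_0^1+O(1)$. For a loop, apply the estimate to its iterates.
\end{proof}
We transfer $\cF$ to the sphere through the stereographic coordinate $w\triangleq\tan(\theta/2)e^{i\varphi}$. Consider a path of distinct points $\bx_0,\dots,\bx_n\in\Sp$, with $\bx_0$ away from the south pole. Denote their coordinates by $\theta_i,z_i,\varphi_i,w_i$. The \textit{twist} of the path is
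$$\cT\triangleq\cF(\xi_1,\xi_2)-\cF(\xi_1,\dots,\xi_n),\qquad\xi_i\triangleq\frac1{w_i-w_0},$$
where the first term is computed in $B_2$. Note that
\begin{equation}\label{diff}
\xi_i-\xi_l=\frac{w_l-w_i}{(w_i-w_0)(w_l-w_0)}\cdot
\end{equation}
For $l\in\{2,n\}$, let $J_l$ be the interval of heights which strictly separate $z_0$ from all of $z_1,\dots,z_l$. Then $J\triangleq J_2\setminus J_n$ is an interval, and
\begin{equation}\label{J}
J\subset\big(\min(z_0,z_1),\max(z_0,z_1)\big)\cap\Big[\min_{i\geqslant2}z_i,\max_{i\geqslant2}z_i\Big].
\end{equation}
If the heights are distinct and $J\neq\varnothing$, the upper and lower ends of $J$ are the heights of two of the points. We call their longitudes $\varphi_+$ and $\varphi_-$, and set $R\triangleq\dot\varphi_+-\dot\varphi_-$. If $J=\varnothing$, we set $R\triangleq0$.
\begin{lem}\label{lem twist}
Consider a $C^1$ path as above on $[t_0,t_1]$, all of whose points avoid the poles.
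\begin{enumerate}[label=(\roman*)]
\item If the heights are pairwise distinct on $(t_0,t_1)$, then $\cT=\int_{t_0}^{t_1}R\,dt+O(1)$.
\item If no $w_i$ with $i\geqslant2$ lies on the segment $[w_0,w_1]$ during $(t_0,t_1)$, then $\cT=O(1)$.
\item Suppose that the points are carried by $\phi$, and that a Jordan curve $\Gamma(t)$ carried by $\phi$ separates $\bx_0,\bx_1$ from $\bx_2,\dots,\bx_n$. If $\Gamma(t_0)$ and $\Gamma(t_1)$ are rectifiable, then
$$|\cT|\lesssim1+\sum_{t\in\{t_0,t_1\}}\sum_{i=0}^n\int_{\Gamma(t)}\frac{d\ell(\by)}{|\by-\bx_i(t)|}\cdot$$
\end{enumerate}
\end{lem}
\begin{proof}
Short enough pieces of a path contribute $O(1)$, by Lemma \ref{lem F}-$(i)$. In $(i)$ and $(ii)$, we may therefore assume that the hypothesis holds on the closed interval. We also use repeatedly that the argument has variation at most $2\pi$ along a segment or a simple circular arc avoiding $0$.

$(i)$ The configurations which avoid the poles and have a prescribed order of heights form the product of an open simplex and a torus. The fundamental group of this set is $\mathbb{Z}^{n+1}$, a loop being described by the numbers of turns $k_0,\dots,k_n$ in longitude. We claim that, on such a loop,
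\begin{equation}\label{loop}
\frac1{2\pi}\cF(\xi_1,\dots,\xi_n)=-k_0+(k_{\textnormal{up}}-k_{\textnormal{down}}).
\end{equation}
Here ``up'' and ``down'' label the points at the ends of $J_n$, and the bracket is $0$ if $J_n=\varnothing$. The group is abelian, so both sides are additive, and it suffices to check \eqref{loop} on generators. For the rigid rotation, both sides equal $-1$. Now let a single point $\bx_i$, with $i\geqslant1$, make one turn.

Suppose first that $\bx_0$ has a neighbor $\bx_l\neq\bx_i$ in the order of heights. A free homotopy brings $\bx_l$ so close to $\bx_0$ that the constant $\xi_l$ has the largest modulus. The left side then vanishes by Lemma \ref{lem F}-$(ii)$. So does the right side, because $\bx_i$ is not at an end of $J_n$.

Otherwise, $\bx_0$ is alone on one side of the parallel of $\bx_i$. Shrink this parallel, within that side, to a small circle around $\bx_0$. In the $w$-plane, the circle is run counterclockwise if $z_0>z_i$, and clockwise if $z_0<z_i$. By Lemma \ref{lem F}-$(ii)$, the left side is $-1$ in the first case and $1$ in the second. This proves \eqref{loop}.

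Subtracting \eqref{loop} from the same formula for $n=2$ gives $\cT=\int R\,dt$ on loops. A general path can be closed, keeping the order of heights, by $O(1)$ moves of one point along a meridian or along less than a full parallel. By \eqref{diff} and Lemma \ref{lem F}-$(i)$, each move changes both $\cT$ and $\int R\,dt$ by $O(1)$.

$(ii)$ Call a path \textit{tight} if $|w_1-w_0|<|w_i-w_0|$ along it, for all $i\geqslant2$. Applying Lemma \ref{lem F}-$(ii)$ to both terms of $\cT$, we see that $\cT=O(1)$ on tight paths. Replace $w_1$ with $w_0+\tau(w_1-w_0)$, and decrease $\tau$ from $1$ to a small positive value. No collision occurs. Our path is thus homotopic to a tight one, preceded and followed by a move of $w_1$ along a segment. These two moves contribute $O(1)$.

$(iii)$ Let $U(t)$ be the side of $\Gamma(t)$ containing $\bx_0(t)$. Consider
$$Y\triangleq\big\{(t,\by):\ t_0\leqslant t\leqslant t_1,\ \by\in\overline{U(t)}\setminus\{\bx_0(t)\}\big\}.$$
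Each $(t,\by)\in Y$ defines the configuration $(\bx_0(t),\by,\bx_2(t),\dots,\bx_n(t))$. Through the flow and the Schoenflies theorem, $Y$ is the product of an interval and a punctured closed disc. Hence $Y$ deformation retracts onto a thin punctured tube around the trajectory of $\bx_0$, in which all paths are tight.

For $t\in\{t_0,t_1\}$, take a shortest great-circle arc from $\bx_1(t)$ to $\bx_0(t)$. If it meets $\Gamma(t)$, replace the part between its first and last points on $\Gamma(t)$ with an arc of $\Gamma(t)$. Stop the resulting path once it is inside the tube, and call it $\alpha_t$. The given path, preceded by the reverse of $\alpha_{t_0}$ and followed by $\alpha_{t_1}$, is homotopic with fixed ends to a tight path. So it remains to bound the twist of $\alpha_t$.

Along $\alpha_t$ only $\xi_1$ moves. By \eqref{diff}, $\xi_1-\xi_i$ is a M\"obius function of $\by$, with its zero at $\bx_i$ and its pole at $\bx_0$. Its argument has variation at most $2\pi$ on each of the great-circle pieces. On the arc of $\Gamma(t)$, the formula $|\by-\by'|=2|w-w'|(1+|w|^2)^{-1/2}(1+|w'|^2)^{-1/2}$ gives
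$$|d\log(\xi_1-\xi_i)|=\frac{|\bx_0-\bx_i|}{|\by-\bx_0|\,|\by-\bx_i|}\,d\ell\leqslant\frac{d\ell}{|\by-\bx_0|}+\frac{d\ell}{|\by-\bx_i|}\cdot$$
Lemma \ref{lem F}-$(i)$ completes the proof.
\end{proof}

\subsubsection{Averaged twist near a zonal cap}
For $\bX=(\bx_0,\dots,\bx_n)$, let $\bX(t)\triangleq(\phi(t,\bx_i))_i$. This flow has $C^1$ trajectories and preserves the product measure $d\bX$. Since $u$ is bounded, the points which reach a pole during a time interval of length $\tau$ have area $O(\tau^2)$. Almost every trajectory thus avoids the poles. We count the times at which Lemma \ref{lem twist} must be restarted with the following standard inequality of Kac-Rice type.
\begin{lem}\label{lem flux}
Let $F$ be smooth, with $\nabla F\neq0$, on an open set $\mathcal{O}\subset(\Sp)^{n+1}$. Let $\dot F$ be its derivative along the flow, and $\delta_0(F)d\bX$ the surface measure of $\{F=0\}$ divided by $|\nabla F|$. For every Borel set $\mathcal{B}\subset(0,T)\times\{F=0\}$,
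$$\int\#\{t:(t,\bX(t))\in\mathcal{B}\}\,d\bX\leqslant\int_{\mathcal{B}}|\dot F|\,\delta_0(F)\,d\bX\,dt.$$
\end{lem}
\begin{proof}
Let $0\leqslant\psi\in C_c((0,T)\times\mathcal{O})$ and $a>0$. Along each trajectory,
$$\sum_{t:\,F=0}\psi\leqslant\liminf_{r\to0}\frac1{2r}\int_0^T\psi\,\mathbf{1}_{\{|F|<r\}}\big(|\dot F|+a\big)\,dt.$$
Indeed, a simple zero contributes at least the value of $\psi$ there, and a zero with $\dot F=0$ and $\psi>0$ makes the right side infinite. Integrate in $\bX$, and use Fatou's lemma, the invariance of $d\bX$ and the coarea formula. The integral of the left side is then at most $\int\psi(|\dot F|+a)\delta_0(F)d\bX dt$. Letting $a\to0$ gives an inequality between Radon measures, which extends to Borel sets.
\end{proof}
In the zonal flow, the value of $R$ would be
$$R_\star(\bX)\triangleq\int_J\Omega'(y)\,dy.$$
Given a rectifiable Jordan curve $\Gamma$ with sides $U$ and $V$, set
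$$\mathcal{R}(T)\triangleq\int_{U^2\times V^{n-1}}\Big|\int_0^TR_\star\big(\bX(t)\big)\,dt\Big|\,d\bX,\qquad\mathcal{L}(T)\triangleq1+\Len(\Gamma)+\Len\big(\Gamma(T)\big).$$
\begin{prop}\label{prop twist}
The following bounds hold for all $T>0$, with constants depending only on $n$ and $\zs$.
\begin{enumerate}[label=(\roman*)]
\item For any solution with $\sup_t\|u(t)-u_\star\|_{L^\infty}\leqslant\epsilon$ and any $\Gamma$, one has $\mathcal{R}(T)\lesssim\mathcal{L}(T)+\epsilon\,T$.
\item If $\zeta_0\in\cC_1$ is centered, $\cI>0$ is small enough, $\Gamma=\Gamma_k$ and $U=U_k$, then $\mathcal{R}(T)\lesssim\mathcal{L}(T)+\cI^{\frac{37}{36}}T$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $\mathcal{L}(T)<\infty$. All integrals over initial positions are taken on $U^2\times V^{n-1}$. Let $\cT$ be the twist of $\bX(\cdot)$ on $[0,T]$. Since $\int_{\Sp}|\by-\bx|^{-1}d\sigma(\bx)=4\pi$, Lemma \ref{lem twist}-$(iii)$ bounds $|\cT|$ by a function whose integral is $O(\mathcal{L}(T))$. Our task is to compare $\cT$ with $\int_0^TR_\star dt$.

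We have $|\dot z_i|\leqslant\epsilon$ and $|\dot\varphi_i-\Omega(z_i)|\leqslant\epsilon/\sin\theta_i$. By \eqref{J} and the convexity of $y\mapsto(1-y^2)^{-1/2}$,
\begin{equation}\label{RR}
|R-R_\star|\leqslant2\epsilon\min\Big(\sum_{i\leqslant1}\frac1{\sin\theta_i},\ \sum_{i\geqslant2}\frac1{\sin\theta_i}\Big).
\end{equation}
Note that $1/\sin\theta$ is integrable on $\Sp$.

$(i)$ Cut $[0,T]$ at the times when two heights coincide. By Lemma \ref{lem flux} with $F=z_i-z_l$, the number of cuts has integral $O(\epsilon T)$. Apply Lemma \ref{lem twist}-$(i)$ between consecutive cuts, and then \eqref{RR}.

$(ii)$ By \eqref{small}, we may take $\epsilon\lesssim\cI^{1/4}$. Write $c\triangleq c_k$, and call a point \textit{misplaced} at time $t$ if $f_k(t)\neq0$ there. Its \textit{depth} is then $|z-c|$. We shall use the following elementary fact twice.
\begin{itemize}
\item[$(\ast)$] If a point of $U(t)$ is lower than a point of $V(t)$, then one of the two is misplaced, with some depth $r$, and the other lies in the strip $\{|z-c|\leqslant r\}$.
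\end{itemize}
To see this, take the point for which $|z-c|$ is larger. Now set
$$\mathtt{d}(\bX)\triangleq\max(c-z_0,\,c-z_1,\,z_2-c,\dots,z_n-c),\qquad\eta_0\triangleq\cI^{\frac19}.$$
When $\mathtt{d}$ is positive, it is the largest depth of a misplaced point. For some $\eta\in[\eta_0,2\eta_0]$ to be chosen, cut $[0,T]$ at the times when
\begin{enumerate}[label=(\alph*)]
\item $\mathtt{d}=\eta$, or
\item $\mathtt{d}>\eta$ and two heights coincide, or
\item $\mathtt{d}<\eta$ and $w_i\in[w_0,w_1]$ for some $i\geqslant2$.
\end{enumerate}
Let $\mathcal{N}$ be the number of cuts. Between two cuts, either $\mathtt{d}>\eta$ and Lemma \ref{lem twist}-$(i)$ applies, or $\mathtt{d}<\eta$ and Lemma \ref{lem twist}-$(ii)$ applies. Therefore
\begin{equation}\label{split}
\Big|\cT-\int_0^TR_\star\,dt\Big|\lesssim1+\mathcal{N}+\int_{\{\mathtt{d}>\eta\}}|R-R_\star|\,dt+\int_{\{\mathtt{d}\leqslant\eta\}}|R_\star|\,dt.
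\end{equation}
We estimate the integral in $\bX$ of each term on the right.

$\blacktriangleright$ \textit{The two time integrals.} If $\mathtt{d}>\eta$, one of the points lies in a set of area $O(\cI/\eta)$, by \eqref{small}. In \eqref{RR}, keep the sum which does not involve that point. This gives the contribution $O(\epsilon\cI T/\eta)$. If $\mathtt{d}\leqslant\eta$, then \eqref{J} shows that $J\subset[c-\eta,c+\eta]$, so $|R_\star|\lesssim\eta$. It also shows that $J$ is empty unless some pair of points is as in $(\ast)$. At each time, such configurations have measure $O\big(\int|z-c||f_k|d\sigma\big)=O(\cI)$. The contribution is thus $O(\eta\cI T)$.

$\blacktriangleright$ \textit{Cuts of type} (a). At such a time, a misplaced point has height $c\pm\eta$. By Lemma \ref{lem flux}, the contribution is at most a constant times
$$\epsilon\sum_\pm\int_0^T\!\!\int_0^{2\pi}|f_k|(t,c\pm\eta,\varphi)\,d\varphi\,dt.$$
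By \eqref{small}, the mean of this quantity over $\eta\in[\eta_0,2\eta_0]$ is $O(\epsilon\cI T/\eta_0^2)$. We fix $\eta$ so that the quantity does not exceed its mean.

$\blacktriangleright$ \textit{Cuts of type} (b). Here $F=z_i-z_l$ vanishes, and some point is misplaced with depth larger than $\eta$. At least one of $\bx_i,\bx_l$ is not that point, and we integrate $\delta_0(F)$ in its height. Lemma \ref{lem flux} gives the contribution $O(\epsilon\cI T/\eta)$.

$\blacktriangleright$ \textit{Cuts of type} (c). Since $z_0,z_1>c-\eta$, the points $w_0,w_1,w_i$ lie in a fixed disc of the $w$-plane. On this disc, $\sigma$ is comparable to the Lebesgue measure, and the velocity is bounded in $C^{3/4}$ uniformly in time. The vectors $w_0-w_i$ and $w_1-w_i$ point in opposite directions, so one of them has a nonnegative scalar product with $w_i$. The two cases are symmetric, and we treat that of $w_1$. Since $|w|^2=\frac{1-z}{1+z}$, we get
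\begin{equation}\label{chord}
0<|w_1-w_i|^2\leqslant|w_1|^2-|w_i|^2\lesssim z_i-z_1.
\end{equation}
Apply Lemma \ref{lem flux} to $F\triangleq\det(w_1-w_i,w_0-w_i)$. We have
$$|\dot F|\lesssim|w_1-w_i|^{\frac34},\qquad|\nabla_{w_0}F|=|w_1-w_i|.$$
Integrating $\delta_0(F)$ in $w_0$, we bound the contribution per unit time by a constant times
$$\iint|w_1-w_i|^{-\frac14}\,d\sigma(\bx_1)\,d\sigma(\bx_i).$$
This integral is over the pairs in $U(t)\times V(t)$ which satisfy \eqref{chord}, $z_1>c-\eta$ and $z_i<c+\eta$. By $(\ast)$, one point of such a pair is misplaced with depth $r<\eta$. The other lies in $\{|z-c|\leqslant r\}$ and, by \eqref{chord}, within distance $O(\sqrt r)$ of the first. It thus ranges over a set of area $O(r^{3/2})$. The integral of $|w|^{-1/4}$ over a set of area $a$ is $O(a^{7/8})$. Integrating over the second point therefore gives $O(r^{21/16})=O(\eta^{1/4}r)$. Integrating over the misplaced point and using \eqref{I}, we find the contribution $O(\eta^{1/4}\cI T)$.

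Altogether, the integral of the right side of \eqref{split} is at most a constant times
$$1+\big(\epsilon\,\eta_0^{-2}+\eta_0^{1/4}\big)\cI\,T\lesssim1+\cI^{\frac{37}{36}}T.$$
The proposition follows.
\end{proof}
Averages of $R_\star$ are explicit. Draw the points independently and uniformly, $\bx_0$ and $\bx_1$ in a set $Q\subset U$, and $\bx_i$ in a set $Q_i\subset V$ for $i\geqslant2$. Let $b(t,y)$ and $q_i(t,y)$ be the fractions of the areas of $\phi(t,Q)$ and $\phi(t,Q_i)$ which lie below the height $y$. At time $t$, the event $y\in J_l$ has probability $b(1-b)\big[\prod_{i=2}^lq_i+\prod_{i=2}^l(1-q_i)\big]$. For $l=2$ this is $b(1-b)$. Subtracting the probability for $l=n$ and using Fubini's theorem, we obtain
\begin{equation}\label{average}
\left|\int_0^T\!\!\int_{-1}^1\Omega'\,b(1-b)\Big[1-\prod_{i=2}^nq_i-\prod_{i=2}^n(1-q_i)\Big]dy\,dt\right|\leqslant\frac{\mathcal{R}(T)}{\sigma(Q)^2\prod_{i=2}^n\sigma(Q_i)}\cdot
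\end{equation}

\subsection{Stretching argument}
We now show that fluid which stays far from its layer must be paid for by perimeter.
\begin{prop}\label{prop stretch}
For every $\rho>0$, there is $C_\rho>0$, depending only on $\rho$ and $\zs$, such that every centered $\zeta_0\in\cC_1$ with $\cI>0$ small enough satisfies
$$\forall T>0,\qquad\int_0^T\cM_\rho(t)\,dt\leqslant C_\rho\Big(1+\Per(0)+\Per(T)+\cI^{\frac{37}{36}}T\Big).$$
\end{prop}
\begin{proof}
Fix $k$, and take $c\triangleq c_k$, $\Gamma=\Gamma_k$ and $Q=U=U_k$. For $k<i\leqslant N$, let $a_i(t,y)$ be the fraction of $A_i(t)$ lying below the height $y$. Write $a\triangleq(a_{k+1},\dots,a_N)$ and $\mathbf{e}\triangleq(1,\dots,1)$.

$\blacktriangleright$ \textit{Polynomial weights.} Choose the sets $Q_i$ among $A_{k+1},\dots,A_N$, with repetitions allowed. The bracket in \eqref{average} becomes $1-a^\alpha-(\mathbf{e}-a)^\alpha$, where $\alpha$ is any nonzero multi-index and $n=|\alpha|+1$. Let $P$ be a polynomial with $P(0)=P(\mathbf{e})=0$. It has no constant term, and its coefficients add up to $0$. We sum over its monomials and use Proposition \ref{prop twist}-$(ii)$. With a constant depending also on $P$, this gives
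\begin{equation}\label{poly}
\left|\int_0^T\!\!\int_{-1}^1\Omega'\,b(1-b)\,\widetilde P(a)\,dy\,dt\right|\lesssim\mathcal{L}(T)+\cI^{\frac{37}{36}}T,\qquad\widetilde P(a)\triangleq P(a)+P(\mathbf{e}-a).
\end{equation}

$\blacktriangleright$ \textit{Choice of the weight.} Let $a_i^\star(y)$ be the fraction of $A_i^\star$ below $y$. It is $0$ for $y\leqslant c_i$, affine on $[c_i,c_{i-1}]$, and $1$ for $y\geqslant c_{i-1}$. By Lemma \ref{lem zonal}-$(ii)$, $\Omega'$ is strictly increasing on $(c_i,c_{i-1})$. Hence there is an affine function $p_i$ such that $p_i(a_i^\star)\Omega'>0$ on this interval, except at one point at most. Since $\Omega'>0$ on the last layer, we can take $p_N=1$. Set
$$P(a)\triangleq a_N\sum_{i=k+1}^Na_i^2(1-a_i)^2p_i(a_i).$$
This polynomial depends only on $\zs$ and $k$, it vanishes at $0$ and $\mathbf{e}$, and
$$\widetilde P(a)=\sum_{i=k+1}^Na_i^2(1-a_i)^2\big[a_N\,p_i(a_i)+(1-a_N)\,p_i(1-a_i)\big].$$
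At $a=a^\star(y)$ with $y\in(c_i,c_{i-1})$, only the $i$-th term survives. Its bracket equals $p_i(a_i^\star)$, because $a_N^\star=1$ if $i<N$, and $p_N=1$. Therefore
$$H(y)\triangleq\Omega'(y)\,\widetilde P\big(a^\star(y)\big)>0\qquad\textnormal{for almost every }y\in(-1,c).$$

$\blacktriangleright$ \textit{Error terms.} By \eqref{small}, $|a-a^\star|\lesssim\cI^{1/2}$ everywhere. For $y<c$, we have $\sigma(U)b=\int_{\{z<y\}}|f_k|d\sigma$. Thus $b\lesssim\cI^{1/2}$ there, and $\int_{-1}^cb\,dy\lesssim\cI$ by \eqref{I}. For $y>c$, we have $\sigma(A_i)(1-a_i)\leqslant\int_{\{z>y\}}|f_k|d\sigma$. Thus $1-a_i\lesssim\cI^{1/2}$ there, and $\int_c^1(1-a_i)dy\lesssim\cI$. Since $|\widetilde P(a)|\lesssim\sum_i(1-a_i)^2$, these bounds give, at every time,
$$\int_{-1}^1\Omega'\,b(1-b)\,\widetilde P(a)\,dy=\int_{-1}^cH\,b\,dy+O\big(\cI^{\frac32}\big).$$

$\blacktriangleright$ \textit{Conclusion.} The function $b$ is nondecreasing in $y$. If $c-\rho>-1$, it follows that
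$$\int_{-1}^cH\,b\,dy\geqslant\frac1{\sigma(U)}\Big(\int_{c-\rho}^cH\,dy\Big)\int_{\{z<c-\rho\}}|f_k|\,d\sigma.$$
Together with \eqref{poly}, this gives the required bound for the part of $\cM_\rho$ coming from $\{z<c_k-\rho\}$. If $c-\rho\leqslant-1$, that part is zero. For the part coming from $\{z>c_k+\rho\}$, apply the result to the solution $-\zeta(t,x_1,x_2,-x_3)$. It is a centered cap associated with the monotone zonal cap $-\zs(-z)$, and it has the same $\cI$ and the same perimeter. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We have $\cI\leqslant\|\zeta_0-\zs\|_{L^1}<\delta$. Rotate $\zeta_0$ so that it is centered. Then $\cI\geqslant0$ by \eqref{I}. If $\cI=0$, then $f=0$ and $\cE=0$, which contradicts \eqref{hyp}. So $\cI>0$, and Proposition \ref{prop energy} gives
$$(\lambda_m-\lambda)\cI\leqslant C\big(\rho\,\cI+\cM_\rho(t)+\cI^{\frac{11}{10}}\big).$$
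Fix $\rho\triangleq(\lambda_m-\lambda)/(3C)$, and take $\delta\leqslant\rho^{10}$. Then $\cM_\rho(t)\geqslant\rho\,\cI$ for all $t\geqslant0$. By Proposition \ref{prop stretch},
$$\rho\,\cI\,T\leqslant C_\rho\Big(1+\Per(0)+\Per(T)+\delta^{\frac1{36}}\cI\,T\Big).$$
We reduce $\delta$ so that $C_\rho\delta^{1/36}\leqslant\rho/2$. The theorem follows, with $\kappa\triangleq\rho/(2C_\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cut}]
In this proof, constants may also depend on $\mu$ and $\mathtt{M}$.

$\blacktriangleright$ \textit{Stability.} The function $\widetilde\zeta(t)\triangleq\zs\circ\phi(t,\cdot)^{-1}$ stays within $\delta$ of $\zeta(t)$ in $L^1$. The conservation of $L_3$ thus gives $L_3[\zs]-L_3[\widetilde\zeta(t)]\leqslant2\delta$. By Lemma \ref{lem momentum}, each set $\{z>c_k\}$ differs from its image under $\phi(t,\cdot)$ by an area $O(\delta^{1/2})$. Hence $\|\zeta(t)-\zs\|_{L^1}\lesssim\delta^{1/2}$. By \eqref{BS}, Proposition \ref{prop twist}-$(i)$ applies with $\epsilon\lesssim\delta^{1/4}$.

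$\blacktriangleright$ \textit{Growth.} Use \eqref{average} with $n=3$, $Q=U\cap A_1^\star$, $Q_2=V\cap A_1^\star$ and $Q_3=V\setminus A_1^\star$, and write $q\triangleq q_2$. For $y<c_1$ we have $b=O(\delta^{1/2})$, and for $y>c_1$ we have $q_3=1+O(\delta^{1/2})$. The integral in $y$ therefore equals $\int_{c_1}^1\Omega'b(1-b)(1-q)dy+O(\delta^{1/2})$. Exchanging $U$ and $V$ exchanges $b$ and $q$. Adding the two estimates, we get
$$\left|\int_0^T\!\!\int_{c_1}^1\Omega'\,(b+q)(1-b)(1-q)\,dy\,dt\right|\lesssim\mathcal{L}(T)+\delta^{\frac14}T.$$
On $(c_1,1)$, the function $\Omega'$ is bounded above by a negative constant, and
$$\sigma(Q)\,b+\sigma(Q_2)\,q=2\pi(y-c_1)+O(\delta^{1/2}).$$
Consider the heights with $\frac\mu4\leqslant2\pi(y-c_1)\leqslant\frac\mu2$. They lie in $(c_1,1)$, since $\sigma(A_1^\star)\geqslant2\mu$. For small $\delta$, they satisfy $b,q\leqslant\frac34$ and $b+q\geqslant\frac\mu{32\pi}$. Thus $T\lesssim\mathcal{L}(T)+\delta^{1/4}T$, which gives the claim when $\delta$ is small.

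$\blacktriangleright$ \textit{Existence.} Let $\Gamma$ be a great circle through the poles. Approximate in area the sets $U\cap\{z>c_k\}$, $1\leqslant k\leqslant N-1$, by smooth discs which are compactly nested in one another and in $U$. Do the same in $V$ for the sets $V\cap\{z<c_k\}$. Starting from the innermost disc of $U$, give the $2N$ resulting layers the values $\omega_1,\dots,\omega_N,\omega_1,\dots,\omega_N$, and subtract the mean. This vortex cap is as close to $\zs$ in $L^1$ as we wish, and its interface $\Gamma$ bisects both $A_1^\star$ and its complement.
\end{proof}

\subsection{Application to thin bumps}
\begin{proof}[Proof of Theorem \ref{thm bumps}]
We compute the deficits of $\zeta_0^\varepsilon$ as $\varepsilon\to0$, with $k,\mu,\chi,m$ fixed. The components $L_1$ and $L_2$ are $O(\varepsilon)$, while $L_3[\zs]>0$. Hence $|\bL[\zeta_0^\varepsilon]|=L_3[\zeta_0^\varepsilon]+O(\varepsilon^2)$, and Lemma \ref{lem momentum} gives
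$$\cI=\frac{j_k}2\int_0^{2\pi}h_\varepsilon^2\,d\varphi+O(\varepsilon^2)=\frac{j_km\varepsilon\mu^2}{2}\int_{\mathbb{R}}\chi^2+O(\varepsilon^2).$$
Dropping the last term of \eqref{E}, we also have
$$\cE\leqslant j_k\int_0^{2\pi}\Psi(h_\varepsilon)\,d\varphi=j_km\varepsilon\int_{\mathbb{R}}\Psi(\mu\chi)+O(\varepsilon^2),\qquad\Psi(h)\triangleq h^2\int_0^1(1-\tau)\,\Omega(c_k+\tau h)\,d\tau.$$
Consequently,
$$\limsup_{\varepsilon\to0}\frac{\cE}{\cI}\leqslant\overline\lambda\triangleq\frac{2\int\Psi(\mu\chi)}{\mu^2\int\chi^2}\cdot$$
The number $\overline\lambda$ is a weighted mean of $\Omega$ between $c_k$ and $c_k+\mu$, and it does not depend on $m$. Suppose that $\overline\lambda<\lambda_m$, and fix $\lambda\in(\overline\lambda,\lambda_m)$. Then $\zeta_0^\varepsilon$ satisfies \eqref{hyp} for small $\varepsilon$. Since $\cI$ and $\cE$ are $L^1$-continuous on $\cC_m$, so do the nearby caps. By Theorem \ref{thm main}, it thus suffices to check that $\overline\lambda<\lambda_m$.

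$(i)$ Choose $k$ which minimizes $\Omega(c_k)$ over $1\leqslant k\leqslant N-1$. By Lemma \ref{lem zonal}-$(ii)$, either $\Omega'(c_k^+)<0$ or $\Omega'(c_k^-)>0$. Take $\mu$ small, positive in the first case and negative otherwise. Then $\overline\lambda<\Omega(c_k)$. By Lemma \ref{lem zonal}-$(iii)$, $\overline\lambda<\lambda_m$ for all large $m$.

$(ii)$ By the symmetry $\zeta\mapsto-\zeta(x_1,x_2,-x_3)$, we may assume $c_1\geqslant0$. Let $a\triangleq\frac{1-c_1}2\leqslant\frac12$. As $\mu\downarrow-(1+c_1)$ and $\chi\to\mathbf{1}_{(-1,1)}$ in $L^1$, formula \eqref{Omega} shows that $\overline\lambda/j_1$ tends to
$$\Lambda(a)\triangleq\int_0^1\frac{1-\tau}{1-\tau+\tau/a}\,d\tau=\frac{a}{(1-a)^2}\Big(\log\frac1a-1+a\Big).$$
The integral is increasing in $a$. Moreover,
$$\Lambda\big(\tfrac12\big)=2\log2-1<\tfrac25,\qquad\Lambda\big(\tfrac16\big)=\tfrac6{25}\big(\log6-\tfrac56\big)<\tfrac14.$$
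By \eqref{lambda2}, $\lambda_m\geqslant\frac25j_1$ for $m\geqslant5$, and $\lambda_m\geqslant\frac14j_1$ for all $m\geqslant1$. Since $c_1\geqslant\frac23$ means $a\leqslant\frac16$, both claims follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS17} M. Brandenbursky, E. Shelukhin, \textit{The $L^p$-diameter of the group of area-preserving diffeomorphisms of $S^2$,} Geometry \& Topology 21 (2017), 3785--3810.

\bibitem{BS25} M. Brandenbursky, E. Shelukhin, \textit{The $L^p$-diameter of the space of contractible loops,} arXiv:2509.07270.

\bibitem{B25} J. Brownfield, \textit{Stability of the Rankine vortex and perimeter growth in vortex patches,} arXiv:2511.09772.

\bibitem{CFQ26} D. Cao, J. Fan, G. Qin, \textit{Growth of vorticity gradient for the Euler equation on the sphere,} arXiv:2604.19358.

\bibitem{CM88} S. Caprino, C. Marchioro, \textit{On nonlinear stability of stationary Euler flows on a rotating sphere,} Journal of Mathematical Analysis and Applications 129 (1988), 24--36.

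\bibitem{CJ21} K. Choi, I.-J. Jeong, \textit{Growth of perimeter for vortex patches in a bulk,} Applied Mathematics Letters 113 (2021), 106857.

\bibitem{CJL22} K. Choi, I.-J. Jeong, D. Lim, \textit{Stability of monotone, non-negative, and compactly supported vorticities in the half cylinder and infinite perimeter growth for patches,} arXiv:2205.04696.

\bibitem{CDG24} A. Constantin, D. G. Dritschel, P. Germain, \textit{The onset of filamentation on vorticity interfaces in two-dimensional Euler flows,} arXiv:2410.09610.

\bibitem{DEJ24} T. D. Drivas, T. M. Elgindi, I.-J. Jeong, \textit{Twisting in Hamiltonian flows and perfect fluids,} Inventiones Mathematicae 238 (2024), 331--370.

\bibitem{F22} P. Feller, \textit{The slice-Bennequin inequality for the fractional Dehn twist coefficient,} arXiv:2204.05288.

\bibitem{GG04} J.-M. Gambaudo, \'E. Ghys, \textit{Commutators and diffeomorphisms of surfaces,} Ergodic Theory and Dynamical Systems 24 (2004), 1591--1617.

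\bibitem{GL00} J.-M. Gambaudo, M. Lagrange, \textit{Topological lower bounds on the distance between area preserving diffeomorphisms,} Boletim da Sociedade Brasileira de Matem\'atica 31 (2000), 9--27.

\bibitem{GHR25} C. Garc\'ia, Z. Hassainia, E. Roulley, \textit{Dynamics of vortex cap solutions on the rotating unit sphere,} Journal of Differential Equations 417 (2025), 1--63.

\bibitem{M04} A. V. Malyutin, \textit{Twist number of (closed) braids,} St. Petersburg Mathematical Journal 16 (2005), 791--813.

\bibitem{MR25} G. M. Marin, E. Roulley, \textit{Filamentation near monotone zonal vortex caps,} arXiv:2505.12197.

\bibitem{SV09} T. C. Sideris, L. Vega, \textit{Stability in $L^1$ of circular vortex patches,} Proceedings of the American Mathematical Society 137 (2009), 4199--4202.

\bibitem{WP85} Y. H. Wan, M. Pulvirenti, \textit{Nonlinear stability of circular vortex patches,} Communications in Mathematical Physics 99 (1985), 435--450.

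\bibitem{Y63} V. I. Yudovich, \textit{Non-stationary flow of an ideal incompressible liquid,} USSR Computational Mathematics and Mathematical Physics 3 (1963), 1407--1456.
\end{thebibliography}
\end{document}
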